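\documentclass[preprint,12pt]{elsarticle}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\ep{\varepsilon}
\def\Ga{\Gamma}
\def\cE{\mathcal E}

\begin{document}

\begin{frontmatter}

\title{Connected topological groups with a local identity and no global identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a sufficiently large odd number. We prove that every countable torsion-free group is a discrete subgroup of a path-connected Polish group in which $x^n=e$ near the unit. Thus an identity that holds locally in a connected group need not force any identity on the whole group. We also construct a path-connected periodic Polish group with an invariant metric that satisfies $x^n=e$ on its unit ball and satisfies no identity.
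\end{abstract}

\end{frontmatter}

\section*{Introduction}

An identity holds \emph{locally} in a topological group if it is satisfied by all tuples from some neighbourhood of the unit $e$. By a theorem of Mycielski \cite{Myc}, local identities are global in connected locally compact groups and in connected abelian groups. Aronszajn asked whether this is so in all connected groups, and Platonov recorded the problem as Question~2.48 of the Kourovka Notebook \cite{Kour}. Zyabrev and Reznichenko \cite{ZR} gave a negative answer: for odd $n\ge665$ they found a path-connected group in which $x^n=e$ holds locally but not globally.

This leaves open whether a local identity restricts a connected group at all. In \cite{ZR} the inequality $x^n\ne e$ is detected in a central extension of a Burnside group, where $[x^n,y]=e$ is still an identity. One might therefore expect that some weaker identity always survives. We show that none need survive, even in Polish groups.

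\begin{maintheorem}\label{t:1}
For every sufficiently large odd $n$ the following holds. Every torsion-free group $H$ is a discrete subgroup of a completely metrizable, path-connected and locally path-connected group $G$ in which the identity $x^n=e$ holds locally. If $H$ is countable, then $G$ is Polish.
\end{maintheorem}

In particular, $G$ can contain a non-abelian free subgroup, and then it satisfies no nontrivial identity. Hartman and Mycielski \cite{HM} embedded every topological group in a path-connected one. Theorem~\ref{t:1} says that for discrete torsion-free groups this can be done under a prescribed local identity.

A connected locally compact group is either solvable or contains a non-abelian free subgroup \cite{BM}. Our second theorem shows that a connected Polish group need not even satisfy the weaker alternative of having an identity or a free subgroup.

\begin{maintheorem}\label{t:2}
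For every sufficiently large odd $n$ there is a path-connected and locally path-connected Polish group $G$, with topology given by an invariant norm $\|\cdot\|$, such that
\begin{enumerate}
\item[(a)] $x^{n^m}=e$ whenever $\|x\|<m$, for $m=1,2,\dots$; in particular, $G$ is periodic and $x^n=e$ holds locally;
\item[(b)] $G$ satisfies no nontrivial identity.
\end{enumerate}
\end{maintheorem}

Either theorem also answers, for large $n$, the question from \cite{ZR} whether a metrizable example exists.

Two ideas are taken from \cite{ZR}: to factor a group generated freely by the points of a path by the $n$th powers of elements of small Graev-type norm \cite{Graev}, and to use the endomorphisms induced by Lipschitz maps of the interval. The algebraic part is different. We build, by induction on the length of relators, a family of partially periodic quotients of a free product, linked by maps that collapse parts of the paths. The exponents of the relators cannot all be equal to $n$, because every element close to an element of order $n$ must have order dividing $n^2$, and so on. The main point is to show that these forced relations never reach $H$.

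The only deep result we use is Ol'shanskii's theory of graded presentations over free products \cite{Ol}, in the form of Fact~\ref{f:ol}. Partially periodic quotients have been studied by Coulon \cite{Cou}. The closest result in spirit that we know is due to Goffer and Greenfeld \cite{GG}: a finitely generated group with a free subgroup can satisfy $x^n=e$ with probability~$1$.

\section{Notation and preliminaries}
\label{sec:prelim}

\subsection{Pseudonorms and completions}

A \emph{pseudonorm} on a group $Q$ is a function $\nu\colon Q\to[0,\infty)$ with $\nu(e)=0$, $\nu(x^{-1})=\nu(x)$ and $\nu(xy)\le\nu(x)+\nu(y)$. It is a \emph{norm} if it vanishes only at $e$, and it is \emph{invariant} if it is constant on conjugacy classes.

Suppose that for each $g\in Q$ there is a constant $L_g$ with $\nu(gxg^{-1})\le L_g\nu(x)$ for all $x$. Then the sets $U_c=\{x:\nu(x)<c\}$ form a base at $e$ of a group topology on $Q$, possibly non-Hausdorff. For a normal subgroup $R$ of $Q$ put
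\[
\|g\|=\inf_{r\in R}\nu(gr).
\]
This is a pseudonorm of the same kind. Its zero set is a normal subgroup, and the quotient by this subgroup is a metrizable topological group. We denote the Ra\u{\i}kov completion \cite[\S3.6]{AT} of this quotient by $G(Q,\nu,R)$. It is completely metrizable, and it is separable if $Q$ is. The function $\|\cdot\|$ extends to a norm defining its topology, which is invariant if $\nu$ is.

\begin{lemma}\label{l:compl}
Let $G=G(Q,\nu,R)$.
\begin{enumerate}
\item[(a)] If $g^m\in R$ for all $g\in U_c$, then $x^m=e$ for all $x\in G$ with $\|x\|<c$.
\item[(b)] If all the sets $U_c$ are path-connected, then $G$ is path-connected and locally path-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $U_c$ is dense in the ball $\{x\in G:\|x\|<c\}$. This gives (a). It also shows that in case (b) all these balls are connected, so that $G$ is connected and locally connected. A completely metrizable space with these two properties is path-connected and locally path-connected, by the Mazurkiewicz--Moore--Menger theorem \cite[\S50]{Kur}.
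\end{proof}

\subsection{Graded presentations over free products}

Let $P$ be a free product of groups without involutions. We write its elements as reduced words whose letters are the nontrivial elements of the factors, and $|u|$ denotes the length of $u$. Thus $|u|\le1$ means that $u$ lies in a factor.

Suppose we are given a set of words, called \emph{periods}, whose lengths are bounded and at least $2$, and an odd \emph{exponent} $n_A$ for each period $A$. The words $A^{n_A}$ are the \emph{relators}; such a relator has length $n_A|A|$. Let $\Ga$ be the quotient of $P$ by all relators, and let $\Ga(i)$ be the quotient by those with $|A|\le i$.

\begin{definition}\label{d:gr}
These data form a \emph{graded presentation} of $\Ga$ if, for every $i$, no period of length $i$ is conjugate in $\Ga(i-1)$ to a power of a shorter word, or to $B^{\pm1}$ for another period $B$ of length $i$.

A word $A$ with $|A|\ge2$ is \emph{simple} if it is not conjugate in $\Ga$ to a power of a shorter word or of a period. For a simple word we put $n_A=\infty$. Periods and simple words are called \emph{roots}.
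\end{definition}

\begin{fact}[{\cite[\S\S25, 26, 34]{Ol}}]\label{f:ol}
There are absolute constants $C\ge1$ and $n_0$ such that every graded presentation with all exponents at least $n_0$ has the following properties.
\begin{enumerate}
\item[(O1)] If words $u,u'$ are conjugate in $\Ga$, then they are conjugate modulo the relators of length at most $C(|u|+|u'|)$.
\item[(O2)] If $A$ is a root, $|l|\le n_A/2$, and $A^l$ is conjugate in $\Ga$ to a word $u$, then $|l|\,|A|\le C|u|$.
\item[(O3)] If an element of $\Ga$ is not conjugate into a factor, then its centralizer is cyclic.
\end{enumerate}
\end{fact}

In the terminology of \cite{Ol}, these are presentations with condition~R that have only relators of the first type. The set of periods need not be maximal, and the exponents may depend on the period. The theory is developed in Chapters~7 and~8 of \cite{Ol} and carried over to free products in \S34; see \cite{COV} for a recent use in that setting. Property (O1) combines the bound on conjugating words (Lemma~25.4) with the bound on the perimeter of a cell (Lemma~23.16). Property (O2) says that periodic sections are smooth (Lemma~26.5) and hence almost geodesic (Theorem~22.4). Here one first removes the cells compatible with the section, which changes $l$ by a multiple of $n_A$ and so does not decrease $|l|$. Property (O3) is Lemma~34.9; compare Theorem~26.5.

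Increasing $n_0$, we assume that $n_0>2C(C+1)$.

\begin{lemma}\label{l:nf}
Let $\Ga$ be as in Fact~\ref{f:ol}.
\begin{enumerate}
\item[(a)] The factors of $P$ embed in $\Ga$.
\item[(b)] Every word $u$ is conjugate in $\Ga$ either to an element of a factor, or to $A^l$ with $0<|l|\le n_A/2$, where $A$ is a period or a simple word of length at most $|u|$.
\item[(c)] A root $A$ has order $n_A$, and no nontrivial power of $A$ is conjugate into a factor.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (O1), since there are no relators of length at most $C$. Part (b) follows from the definition of simple words by induction on $|u|$.

The order of $A$ is given by (O2) with $u=e$. Suppose that $A^l\ne e$ is conjugate into a factor. Then so are all powers of $A^l$, and among them is some $A^m$ with $C<m\le n_A/2$. Indeed, this is clear if $n_A=\infty$. Otherwise let $m$ be the largest multiple of $\gcd(l,n_A)$ not exceeding $n_A/2$; then $m\ge n_A/4>C$. This contradicts (O2).
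\end{proof}

\subsection{Admissible groups}

Both theorems pass from $n$ to any multiple of $n$, and every sufficiently large odd number has a prime-power divisor not less than $n_0$. So \emph{from now on $n\ge n_0$ is a fixed power of an odd prime $p$}. For an integer $l\ne0$, let $l_p$ be the largest power of $p$ dividing $l$.

A group is \emph{admissible} if the order of each of its elements is infinite or a power of $p$. This class is closed under subgroups, Cartesian products and free products. In particular, every group has a largest admissible quotient.

We write $u\approx v$ if $u^\alpha$ is conjugate to $v^\beta$ for some integers $\alpha,\beta$ not divisible by $p$. This is an equivalence relation, and homomorphisms preserve it. In an admissible group,
\begin{equation}\label{e:adm}
u\approx e\ \Longrightarrow\ u=e,\qquad\qquad (u\approx v,\ v^n=e)\ \Longrightarrow\ u^n=e.
\end{equation}

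A graded presentation is \emph{standard} if the factors of $P$ are admissible and all exponents are powers of $p$ divisible by $n$. By Lemma~\ref{l:nf}, a standard presentation defines an admissible group.

\section{Construction of the groups and proof of the theorems}
\label{sec:constr}

\subsection{Paths and collapses}

Let $H$ be an admissible group, for instance a torsion-free one. Let $K=H\times\langle z\rangle$ with $z$ of infinite order, and let $J=H\cup\{z\}$. For $0<T\le\infty$, let $P_T$ be the free product of $K$ and the infinite cyclic groups $\langle y_a(t)\rangle$, where $a\in J$ and $0<t<T$. Lengths in $P_T$ refer to this decomposition. We also put
\[
y_a(0)=z,\qquad y_a(t)=za\quad\text{for }T\le t<\infty.
\]
Note that every $y_a(t)$ has infinite order. The elements $y_a(s)^{-1}y_a(t)$ are called \emph{increments}.

Let $\mu$ be Lebesgue measure, and let $\cE$ be the family of finite unions of closed, possibly unbounded, intervals in $[0,\infty)$. For $E\in\cE$ put
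\[
f_E(t)=\mu([0,t)\setminus E)\quad(0\le t\le\infty),\qquad T^E=f_E(T).
\]
If $T^E>0$, the \emph{collapse} $\pi_E\colon P_T\to P_{T^E}$ is the homomorphism that is the identity on $K$ and sends $y_a(t)$ to $y_a(f_E(t))$. It maps each factor injectively into a factor, and so it does not increase lengths.

The map $f_D$ is constant on the components of $D$ and isometric on the complementary intervals. Hence for $D,E\in\cE$ we have $f_D(E)\in\cE$, $\mu(f_D(E))\le\mu(E)$, and
\begin{equation}\label{e:comp}
\pi_{f_D(E)}\circ\pi_D=\pi_{D\cup E}=\pi_{f_E(D)}\circ\pi_E\qquad\text{whenever }T^{D\cup E}>0.
\end{equation}
In particular, if $D\subset E$, then $\pi_E$ is $\pi_D$ followed by a collapse.

Fix numbers $\ep_0\ge\ep_1\ge\dots>0$.

\begin{definition}\label{d:thin}
Let $T>\ep_0$. A \emph{flag} of an element $b\in P_T$ is a sequence $E_0\supset E_1\supset\cdots$ of sets from $\cE$ such that
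\[
\mu(E_j)\le\ep_j\quad\text{and}\quad|\pi_{E_j}(b)|\le j\qquad(j=0,1,\dots).
\]
An element is \emph{thin} if it has a flag. Let $R_T$ be the normal closure in $P_T$ of the $n$th powers of the thin elements.
\end{definition}

Note that $\pi_{E_0}(b)=e$ for any flag of $b$. The theorems rest on two propositions, which are proved in \S\ref{sec:small}.

\begin{proposition}\label{p:A}
If $\sum_j\ep_j<T<\infty$, then no element of $K\setminus\{e\}$ is congruent modulo $R_T$ to a thin element.
\end{proposition}

\begin{proposition}\label{p:B}
Let $w$ be a group word, and let $h_1,\dots,h_r\in H$ satisfy $w(h_1,\dots,h_r)\ne e$. Then for all sufficiently large $t$ the element
\[
w\bigl(z^{-1}y_{h_1}(t),\dots,z^{-1}y_{h_r}(t)\bigr)\in P_\infty
\]
is not congruent modulo $R_\infty$ to a thin element.
\end{proposition}

\subsection{Proof of Theorem~\ref{t:1}}

Take $\ep_j=(j+1)^{-2}$ and $T=2$, so that $\sum_j\ep_j<T$. The increments generate $P_2$, because $y_a(0)^{-1}y_a(2)=a$ and $J$ generates $K$. For $g\in P_2$, let $\nu(g)$ be the infimum of the sums
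\[
\sum_i(1+|c_i|)\,d_i,\qquad\text{where }d_i=|s_i-t_i|^{1/3},
\]
over all representations
\begin{equation}\label{e:rep}
g=\prod_i c_i\,y_{a_i}(s_i)^{-1}y_{a_i}(t_i)\,c_i^{-1},\qquad c_i\in P_2,\quad s_i,t_i\in[0,2].
\end{equation}
This is a pseudonorm. Since $1+|gc|\le(1+|g|)(1+|c|)$, it satisfies $\nu(gxg^{-1})\le(1+|g|)\nu(x)$. Let $G=G(P_2,\nu,R_2)$.

The maps $t\mapsto y_a(t)$ are continuous with respect to $\nu$. Moving every $t_i$ in \eqref{e:rep} linearly to $s_i$ joins $g$ to $e$ by a path along which the sum does not increase. So the sets $U_c$ are path-connected, and Lemma~\ref{l:compl}(b) applies. If $H$ is countable, then $K$ and the $y_a(t)$ with rational $t$ generate a countable dense subgroup, and $G$ is Polish.

We claim that every $g$ with $\nu(g)<1/2$ is thin. Choose a representation \eqref{e:rep} whose sum is less than $1/2$. Let $E_j$ be the union of the segments with ends $s_i,t_i$ over those $i$ for which $d_i\le1/(j+1)$. These sets decrease, and
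\[
\mu(E_j)\le\sum_{d_i\le1/(j+1)}d_i^3\le(j+1)^{-2}\sum_id_i\le\ep_j.
\]
The collapse $\pi_{E_j}$ kills the corresponding factors of \eqref{e:rep}. Therefore
\[
|\pi_{E_j}(g)|\le\sum_{d_i>1/(j+1)}(2|c_i|+2)\le2(j+1)\sum_i(1+|c_i|)\,d_i<j+1.
\]
Thus $(E_j)$ is a flag of $g$, which proves the claim.

By the claim and Lemma~\ref{l:compl}(a), we have $x^n=e$ for all $x\in G$ with $\|x\|<1/2$. By the claim and Proposition~\ref{p:A}, we have $\|h\|\ge1/2$ for all $h\in H\setminus\{e\}$. Hence $H$ embeds in $G$ as a discrete subgroup.\qed

\subsection{Proof of Theorem~\ref{t:2}}

Take $\ep_j=1$ for all $j$ and $T=\infty$, and let $H$ be a free group of countably infinite rank. For bounded $E\in\cE$, let $N_E$ be the kernel of $\pi_E\colon P_\infty\to P_\infty$. This map only identifies free generators with one another or with $z$. Hence $N_E$ is the normal closure of the increments $y_a(s)^{-1}y_a(t)$ with $[s,t]\subset E$. Let $Q$ be the union of all the $N_E$. It is a normal subgroup of $P_\infty$ containing $R_\infty$, and
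\[
\nu(g)=\inf\{\mu(E):g\in N_E\}
\]
is an invariant pseudonorm on $Q$. Let $G=G(Q,\nu,R_\infty)$.

If one occurrence of $y_a(t)^{\pm1}$ in a product is replaced by $y_a(t')^{\pm1}$, the product is multiplied by an element of $Q$ of pseudonorm at most $|t-t'|$. So the elements of $Q$ that involve only rational parameters are dense, and $G$ is Polish. Next, write $g\in N_E$ as a product of conjugates of increments over segments of $E$. Shrinking these segments to points joins $g$ to $e$ by a path in $N_E$. So the sets $U_c$ are path-connected, and Lemma~\ref{l:compl}(b) applies.

If $\mu(E)\le1$, then the constant sequence $E$ is a flag of every element of $N_E$. Hence $N_E$ has exponent dividing $n$ modulo $R_\infty$. If $\mu(E)<m$, cut $E$ into $m$ consecutive sets $D_1,\dots,D_m\in\cE$ of measure at most $1$. Then $N_E=N_{D_1}\cdots N_{D_m}$. A product of $m$ normal subgroups of exponent dividing $n$ has exponent dividing $n^m$. So (a) follows from Lemma~\ref{l:compl}(a).

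Finally, let $w$ be a nontrivial word, and let $h_1,\dots,h_r$ be free generators of $H$. The increments $z^{-1}y_{h_i}(t)$ lie in $Q$, and every element of $U_1$ is thin. By Proposition~\ref{p:B}, for large $t$ the value of $w$ on these increments has norm at least $1$ in $G$. This proves (b).\qed

\section{Adding long relators}
\label{sec:long}

The next lemma allows us to impose $n$th powers one length at a time without disturbing short words. It is the only place, apart from Lemma~\ref{l:nf}, where Fact~\ref{f:ol} is used.

\begin{lemma}\label{l:add}
Let $k\ge2$, and let $\Ga$ have a standard presentation over $P$ with periods of length at most $k$. Let $S\subset P$ be a set of elements of length at most $k$ with the following property:
\begin{itemize}
\item[$(*)$] if $v\in S$ and $v\approx u$ in $\Ga$ for some $u$ with $|u|<k$, then $v^n=e$ in $\Ga$.
\end{itemize}
Let $\Ga'$ be the largest admissible quotient of $\Ga$ in which $v^n=e$ for all $v\in S$. Then
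\begin{enumerate}
\item[(a)] $\Ga'$ has a standard presentation over $P$ with periods of length at most $k$;
\item[(b)] if $|u|,|u'|\le k$ and $u\approx u'$ in $\Ga'$, then $u\approx u'$ in $\Ga$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $v^n\ne e$ in $\Ga$ for all $v\in S$. Choose representatives of the simple words up to conjugacy in $\Ga$ and inversion. Note that conjugate simple words have equal length.

Let $v\in S$. By $(*)$, $v$ is not conjugate into a factor. By Lemma~\ref{l:nf}(b), it is conjugate in $\Ga$ to $A^l$, where $l\ne0$, $|A|\le k$, and $A$ is a period or a chosen simple word. Fix such a pair $(A,l)$ for each $v$. Since $v\approx A^{l_p}$, condition $(*)$ gives
\begin{equation}\label{e:long}
l_p\,|A|\ge k.
\end{equation}

We define a new presentation. Its periods are the old periods together with the simple words that occur in the pairs $(A,l)$. The new exponent $n'_A$ is the least of $n_A$ and the numbers $nl_p$, taken over the pairs with first entry $A$. It is a power of $p$ divisible by $n$. If $n'_A\ne n_A$, then $n_A|A|>n'_A|A|\ge nk$ by \eqref{e:long}. So the old and new presentations have the same relators of length less than $nk$.

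Let $\Delta$ and $\Delta(i)$ be the groups defined by the new relators. Since $C(C+1)k<nk$, property (O1) gives the following statement.
\begin{itemize}
\item[$(**)$] Suppose that the new periods of length at most $i$ form a graded presentation. If $|u|\le k$, $|u'|\le Ck$, and $u,u'$ are conjugate in $\Delta(i)$, then they are conjugate in $\Ga(i)$.
\end{itemize}

\smallskip
\emph{The new presentation is graded.} We use induction on the length $i$ of a period. Assume that the presentation of $\Delta(i-1)$ is graded, and let $A$ be a new period of length $i$.

Suppose that $A$ is conjugate in $\Delta(i-1)$ to a power of a shorter word. Apply Lemma~\ref{l:nf}(b) to that shorter word in $\Delta(i-1)$. We find that $A$ is conjugate there either to an element of a factor, or to $B^l$, where $B$ is a root of this presentation, $|B|<i$, and $|l|$ is at most half the order of $B$. In the second case $|l|\,|B|\le Ck$ by (O2). In both cases $(**)$ shows that $A$ is conjugate in $\Ga(i-1)$ to a power of a shorter word. This is impossible, because $A$ is an old period or is simple in $\Ga$.

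Suppose that $A$ is conjugate in $\Delta(i-1)$ to $B^{\pm1}$, where $B$ is another new period of length $i$. By $(**)$, the same holds in $\Ga(i-1)$. If both words are old periods, this contradicts Definition~\ref{d:gr}. If exactly one is, it contradicts the simplicity of the other. If neither is, it contradicts the choice of representatives.

\smallskip
\emph{The new presentation defines $\Ga'$.} The group $\Delta$ is admissible, since its presentation is standard. It is a quotient of $\Ga$, since $n'_A$ divides $n_A$ for the old periods. In it $v^n=e$ for all $v\in S$, since $n'_A$ divides $nl$. Conversely, the relations $A^{nl_p}=e$ hold in $\Ga'$ by \eqref{e:adm}. Hence $\Delta=\Ga'$, and (a) is proved.

\smallskip
\emph{Proof of} (b). In $\Ga'$ we have $u^\alpha=\tilde u^{\beta}$, where $\tilde u$ is a conjugate of $u'$ and $p\nmid\alpha\beta$. Denote this element by $x$.

If $x=e$, then $u=u'=e$ in $\Ga'$, and hence in $\Ga$ by $(**)$.

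Let $x\ne e$ be conjugate into a factor. By Lemma~\ref{l:nf}(b),(c), the words $u$ and $u'$ are conjugate in $\Ga'$ to elements $g$ and $g'$ of factors. Then $g^\alpha$ is conjugate to $(g')^\beta$. By $(**)$, all three conjugacies hold in $\Ga$, so $u\approx u'$ in $\Ga$.

In the remaining case the centralizer of $x$ is cyclic by (O3). It contains $u$ and $\tilde u$, and its generator is conjugate to a power of a root $A$ of the new presentation. So $u$ and $u'$ are conjugate in $\Ga'$ to $A^l$ and $A^m$, where $|l|$ and $|m|$ are at most half the order of $A$, and $A^{l\alpha}=A^{m\beta}\ne e$. The order of $A$ is infinite or a power of $p$, so $l_p=m_p$. By (O2), the words $A^l$ and $A^m$ have length at most $Ck$. By $(**)$, they are conjugate to $u$ and $u'$ already in $\Ga$. Thus $u\approx A^{l_p}\approx u'$ in $\Ga$.
\end{proof}

\section{Small elements and the proof of Propositions~\ref{p:A} and~\ref{p:B}}
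\label{sec:small}

\subsection{The groups $\Ga^k_T$}

Put $\sigma_0=0$ and $\sigma_k=\ep_0+\dots+\ep_{k-1}$. By induction on $k$ we define admissible quotients $\Ga^k_T$ of $P_T$, simultaneously for all $T$ with $\sigma_k<T\le\infty$. Let $\Ga^0_T=P_T$.

\begin{definition}\label{d:small}
Let $k\ge1$ and $T>\sigma_k$. An element $v\in P_T$ is \emph{$k$-small} if $|v|\le k$ and there is an element $b\in P_T$ with a flag $(E_j)$ such that
\begin{equation}\label{e:small}
\pi_{E_k}(v)\approx\pi_{E_k}(b)\quad\text{in }\Ga^{k-1}_{T^{E_k}}.
\end{equation}
We call $b$ and $(E_j)$ a \emph{witness} for $v$. Let $\Ga^k_T$ be the largest admissible quotient of $\Ga^{k-1}_T$ in which $v^n=e$ for all $k$-small $v$.
\end{definition}

The group in \eqref{e:small} has already been defined, since $T^{E_k}\ge T-\ep_k>\sigma_{k-1}$. A thin element $b$ is $k$-small as soon as $k\ge|b|$, with $b$ itself as a witness.

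\begin{lemma}\label{l:func}
If $D\in\cE$ and $T^D>\sigma_k$, then $\pi_D$ induces a homomorphism $\Ga^k_T\to\Ga^k_{T^D}$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. It suffices to show that $\pi_D$ takes $k$-small elements to $k$-small elements.

Let $b$ and $(E_j)$ be a witness for $v$, and put $E'_j=f_D(E_j)$. We have $T^{D\cup E_j}\ge T^D-\ep_j>0$. By \eqref{e:comp},
\[
\pi_{E'_j}\circ\pi_D=\pi_{f_{E_j}(D)}\circ\pi_{E_j}.
\]
Collapses do not increase lengths, so $(E'_j)$ is a flag of $\pi_D(b)$. Moreover, $T^{D\cup E_k}>\sigma_{k-1}$. By the induction hypothesis we may therefore apply $\pi_{f_{E_k}(D)}$ to \eqref{e:small}. The result says that $\pi_D(b)$ and $(E'_j)$ are a witness for $\pi_D(v)$.
\end{proof}

\begin{lemma}\label{l:basic}
Let $k\ge1$ and $T>\sigma_k$.
\begin{enumerate}
\item[(a)] If $v$ is $k$-small, $|u|\le k$, and $u\approx v$ in $\Ga^{k-1}_T$, then $u$ is $k$-small.
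\item[(b)] The only $1$-small element is $e$. Hence $\Ga^1_T=P_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{l:func}, a witness for $v$ is also a witness for $u$.

(b) For $k=1$, relation \eqref{e:small} holds in a free product. Since $E_1\subset E_0$, a further collapse gives $\pi_{E_0}(v)\approx\pi_{E_0}(b)=e$. By \eqref{e:adm}, $\pi_{E_0}(v)=e$. But $v$ lies in a factor, and collapses are injective on factors.
\end{proof}

\subsection{The main lemma}

\begin{lemma}\label{l:main}
The following statements hold for every $k\ge1$.
\begin{enumerate}
\item[(i)] For $T>\sigma_k$, the group $\Ga^k_T$ has a standard presentation over $P_T$ with periods of length at most $k$.
\item[(ii)] For $T>\sigma_k$, if $|u|,|u'|\le k$ and $u\approx u'$ in $\Ga^k_T$, then $u\approx u'$ in $\Ga^{k-1}_T$.
\item[(iii)] For $T>\sigma_{k+1}$, every $(k+1)$-small element of $P_T$ of length at most $k$ is $k$-small.
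\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$, for all $T$ at once. For $k=1$, statements (i) and (ii) follow from Lemma~\ref{l:basic}(b).

We show that (ii) implies (iii) for the same $k$. Let $u$ be $(k+1)$-small with witness $b$, $(E_j)$, and let $|u|\le k$. We have $E_{k+1}\subset E_k$ and $T^{E_k}\ge T-\ep_k>\sigma_k$. By \eqref{e:comp} and Lemma~\ref{l:func}, the relation $\pi_{E_{k+1}}(u)\approx\pi_{E_{k+1}}(b)$ yields
\[
\pi_{E_k}(u)\approx\pi_{E_k}(b)\quad\text{in }\Ga^k_{T^{E_k}}.
\]
Both sides have length at most $k$: the left side because $|u|\le k$, and the right side by the definition of a flag. By (ii), this relation already holds in $\Ga^{k-1}_{T^{E_k}}$. So $u$ is $k$-small.

Now let $k\ge2$, and assume (i)--(iii) for $k-1$. We apply Lemma~\ref{l:add} to $\Ga=\Ga^{k-1}_T$ and the set $S$ of $k$-small elements. To check $(*)$, let $v\in S$, $|u|<k$ and $v\approx u$ in $\Ga^{k-1}_T$. Then $u$ is $k$-small by Lemma~\ref{l:basic}(a), and hence $(k-1)$-small by (iii). Thus $u^n=e$ in $\Ga^{k-1}_T$, and $v^n=e$ there by \eqref{e:adm}. Lemma~\ref{l:add} now gives (i) and (ii) for $k$.
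\end{proof}

\subsection{Proof of the propositions}

In both propositions the groups $\Ga^k_T$ are defined for all $k$. Every element of $R_T$ is a finite product of conjugates of elements $b^{\pm n}$ with $b$ thin. Hence it is trivial in $\Ga^k_T$ for all large $k$.

\begin{proof}[Proof of Proposition~\ref{p:A}]
Let $g\in K$ be congruent modulo $R_T$ to a thin element $b$. For large $k$, the element $b$ is $k$-small and $g=b$ in $\Ga^{k-1}_T$. By Lemma~\ref{l:basic}(a), $g$ is $k$-small. Since $|g|\le1$, repeated use of Lemma~\ref{l:main}(iii) shows that $g$ is $1$-small. By Lemma~\ref{l:basic}(b), $g=e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:B}]
Denote the element in question by $u(t)$. Let $k$ be twice the length of $w$, so that $|u(t)|\le k$ for all $t$. Let $t>\sigma_k+\ep_0$, and suppose that $u(t)$ is congruent modulo $R_\infty$ to an element $b$ with a flag $(E_j)$. Then $u(t)=b$ in $\Ga^m_\infty$ for some $m\ge k$.

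Apply $\pi_{E_0}$, using Lemma~\ref{l:func}. We obtain $u(t')=e$ in $\Ga^m_\infty$, where $t'=f_{E_0}(t)>\sigma_k$. By Lemma~\ref{l:main}(ii) and \eqref{e:adm}, we have $u(t')=e$ already in $\Ga^k_\infty$.

Now let $D=[t',\infty)$. By Lemma~\ref{l:func}, $\pi_D$ induces a homomorphism $\Ga^k_\infty\to\Ga^k_{t'}$. It sends $z^{-1}y_{h_i}(t')$ to $h_i$, so $w(h_1,\dots,h_r)=e$ in $\Ga^k_{t'}$. But $K$ embeds in this group by Lemmas~\ref{l:main}(i) and~\ref{l:nf}(a). This is a contradiction.
\end{proof}

\section{Remarks and questions}
\label{sec:remarks}

\begin{remark}
Let $w$ be a nontrivial word that is an identity in all groups of exponent $n$. Examples are $[x,y]^n$, $[x^n,y^n]$ and $x^{mn}$ with $m\ge1$. In the free group, $w$ is a product of $n$th powers, so it holds locally wherever $x^n=e$ does. Thus the single group of Theorem~\ref{t:2} is a counterexample to Aronszajn's question for all such $w$ at once. So is the group of Theorem~\ref{t:1} with $H$ non-abelian free.
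\end{remark}

\begin{remark}
There are also contractible examples. Let $G^*$ be the group of paths in $G$ starting at $e$, with the compact-open topology. If $G$ is Polish, then $G^*$ is a contractible Polish group. It satisfies $x^n=e$ locally, and it maps continuously onto $G$ by taking the endpoint. A discrete free subgroup of $G$ lifts to a discrete free subgroup of $G^*$. In the case of Theorem~\ref{t:2}, the group $G^*$ satisfies no identity, and it is periodic because the norm is bounded on each path.
\end{remark}

\begin{remark}
For a prime power $n\ge n_0$, the proof of Theorem~\ref{t:1} applies to every admissible $H$, in particular to every $p$-group. The size of $n$ is dictated only by Fact~\ref{f:ol}. We have not computed the resulting bound, and we make no claim for the whole range $n\ge665$ of \cite{ZR}.
\end{remark}

\begin{question}
Can a connected group with an invariant metric satisfy $x^n=e$ locally and contain an element of infinite order?
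\end{question}

\begin{question}
Is every group, possibly with involutions, a discrete subgroup of a connected group that satisfies a nontrivial identity locally?
\end{question}

\begin{question}
Does every connected group in which $x^4=e$ holds locally satisfy some nontrivial identity?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press/World Scientific, 2008.

\bibitem{BM} S.~Balcerzyk, J.~Mycielski, On the existence of free subgroups in topological groups, Proc. Amer. Math. Soc. 8 (1957) 1070--1074.

\bibitem{COV} S.\,M.~Corson, A.\,Yu.~Olshanskii, O.~Varghese, Steep uncountable groups, arXiv:2305.02953.

\bibitem{Cou} R.~Coulon, Partial periodic quotients of groups acting on a hyperbolic space, Ann. Inst. Fourier 66 (2016) 1773--1857.

\bibitem{GG} G.~Goffer, B.~Greenfeld, Probabilistic Burnside groups, arXiv:2306.11204.

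\bibitem{Graev} M.\,I.~Graev, Free topological groups, Izv. Akad. Nauk SSSR Ser. Mat. 12 (1948) 279--324.

\bibitem{HM} S.~Hartman, J.~Mycielski, On the imbedding of topological groups into connected topological groups, Colloq. Math. 5 (1958) 167--169.

\bibitem{Kour} E.\,I.~Khukhro, V.\,D.~Mazurov (eds.), \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Kur} K.~Kuratowski, \emph{Topology}, vol.~II, Academic Press, 1968.

\bibitem{Myc} J.~Mycielski, On the extension of equalities in connected topological groups, Fund. Math. 44 (1957) 300--302.

\bibitem{Ol} A.\,Yu.~Ol'shanskii, \emph{Geometry of Defining Relations in Groups}, Kluwer, 1991.

\bibitem{ZR} I.\,N.~Zyabrev, E.\,A.~Reznichenko, On identities in connected topological groups, arXiv:2406.05203.

\end{thebibliography}

\end{document}
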